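\documentclass[aps,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title{A maximum principle for the smooth confinement of an
unstretchable manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Venkataramani, Witten, Kramer
and Geroch that a smooth isometric image of the unit ball
$D^m \subset {\mathbb R}^m$ in ${\mathbb R}^d$ has diameter at least
$1$ when $d<2m$. The proof applies the second derivative test to the
single function $\|\phi(x)-c\|^2-r^2\|x\|^2$, where $\phi$ is the
immersion, and needs only calculus and linear algebra. It also raises
the lower bound on the radius of a confining ball from $1/2$ to the
optimal value $1$. A variant shows that every interior point lies in an
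unbent simplex of dimension at least $2m-d$ with its vertices on the
boundary.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A thread can be wound into a small ball without kinks, but a sheet of
paper squeezed in the hand soon develops creases. The sheet can be
rolled as tightly as one likes, yet the roll stays long. Neither object
stretches appreciably, and the difference between them is a matter of
dimension.

Venkataramani, Witten, Kramer and Geroch~\cite{VWKG} made this precise.
They proved that a flat $m$-dimensional unit disk, smoothly and
isometrically immersed in ${\mathbb R}^d$ with $d<2m$, has diameter at
least $1$. Their proof divides the disk into strata according to the
number of flat directions, and integrates these directions into leaves.
It then follows a leaf to its end, passes to a nearby stratum, and
reaches the boundary by induction and a limiting argument. Jerrard and
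Pakzad~\cite{JP} later obtained a similar decomposition for Sobolev
immersions, using geometric measure theory.

For manifolds without boundary there is an older and easier method.
Tompkins~\cite{tompkins} showed that a closed flat $m$-manifold has no
isometric immersion in ${\mathbb R}^{2m-1}$. The standard proof examines
the curvature at a point farthest from the origin. Chern and
Kuiper~\cite{CK}, Otsuki~\cite{otsuki} and Jacobowitz~\cite{jacobowitz}
extended this to curved manifolds. Jorge and Koutroufiotis~\cite{JK}
treated complete noncompact manifolds by means of Omori's maximum
principle~\cite{omori}, in which one perturbs a function to make it
attain a maximum. These theorems do not cover a disk, whose farthest
point may lie on the boundary.

In this paper we observe that the older method does work for the disk,
once a multiple of the squared distance measured {\em within the sheet}
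is subtracted from the squared distance in space. No line has to be
followed across the sheet, and so the strata, the leaves, the Codazzi
equation and the induction all drop out. The ingredients are classical.
What we add is this way of applying them to the confinement problem,
which we have not found in the literature.

Section~\ref{sec:problem} states the problem and explains the idea for a
two-sheet in three dimensions. Sections~\ref{sec:rvw}
and~\ref{sec:proofs} contain the whole proof, which quotes no result of
differential geometry. Section~\ref{sec:simplex}, which is not needed
for the main theorem, locates the unbent parts of the sheet.
Section~\ref{sec:conclusions} discusses the hypotheses and the
constants.

\section{Confined isometric immersions} \label{sec:problem}

Let $D^m=\{x\in{\mathbb R}^m : \|x\|\le 1\}$. For a function $F$ on
$D^m$ and constant vectors $v,w\in{\mathbb R}^m$, we write $F_v$ and
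$F_{vw}$ for the first and second directional derivatives. The latter is
symmetric and bilinear in $v$ and $w$.

\begin{defn}
A smooth map $\phi:D^m\to{\mathbb R}^d$ is an {\em isometric immersion}
if, at every point,
\begin{equation}
\phi_v\cdot\phi_w = v\cdot w \qquad \mbox{for all } v,w\in{\mathbb R}^m.
\label{eq:iso}
\end{equation}
Its {\em span} is $\rho(\phi)=\max_{x,y\in D^m}\|\phi(x)-\phi(y)\|$. A
{\em flat direction} at $x$ is a unit vector $v$ with $\phi_{vv}(x)=0$.
\end{defn}

The problem is to bound from below the span of $\phi$, and the radius of
any ball that contains its image.

Consider a two-sheet in ${\mathbb R}^3$. Its Gaussian curvature is zero,
so it has a flat direction at every point. In that direction the sheet
agrees to second order with a straight line. Hence the squared distance
$\|\phi-c\|^2$ from any fixed point $c$ has second derivative exactly
$2$ in that direction. If the sheet lay in a ball of radius $r<1$ about
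$c$, the graph of $\|\phi-c\|^2$ would be below the paraboloid
$r^2\|x\|^2$ at the edge of the disk and above it at the center, allowing
equality in both places. A vertical translate of the paraboloid would
then touch the graph from above at an interior point. This is impossible,
because the paraboloid has second derivative only $2r^2$.

The argument uses a flat direction at just one point, and it is
indifferent to how these directions vary. To carry it to higher
dimensions we need only show that one flat direction exists.

\section{The geometry of a smooth $m$-sheet} \label{sec:thm}

Throughout this section $\phi:D^m\to{\mathbb R}^d$ is a smooth isometric
immersion.

\subsection{Review of the Gauss equation} \label{sec:rvw}

We derive the two standard identities that we use. The inner products in
Eq.~(\ref{eq:iso}) are constant, so for all $u,v,w\in{\mathbb R}^m$,
\begin{equation}
2\,\phi_u\cdot\phi_{vw}
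=(\phi_u\cdot\phi_w)_v+(\phi_u\cdot\phi_v)_w-(\phi_v\cdot\phi_w)_u=0 .
\label{eq:normal}
\end{equation}
Thus every second derivative of $\phi$ lies in the {\em normal space},
the orthogonal complement of $\{\phi_u : u\in{\mathbb R}^m\}$, which has
dimension $d-m$. The product rule and Eq.~(\ref{eq:normal}) then give
the Gauss equation
\begin{equation}
\phi_{vv}\cdot\phi_{ww}-\|\phi_{vw}\|^2
=(\phi_v\cdot\phi_{ww})_v-(\phi_v\cdot\phi_{vw})_w=0 .
\label{eq:gauss}
\end{equation}

\subsection{The confinement theorem} \label{sec:proofs}

\begin{theorem}
If $d<2m$, no closed ball of radius $r<1$ contains $\phi(\partial D^m)$.
In particular $\rho(\phi)\ge 1$, and some radius of $D^m$ is mapped onto
a straight segment of length $1$.
\label{thm:main}
\end{theorem}

The second sentence is the main result of Ref.~\cite{VWKG}. We need one
lemma. It is a weak form of a result of Cartan~\cite{cartan} and a
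special case of Otsuki's lemma~\cite{otsuki}. The idea of minimizing
$\|\phi_{vv}\|$ comes from the usual proof of the latter
(see~\cite{daj}).

\begin{lemma}
At each point of $D^m$, every subspace $V\subseteq{\mathbb R}^m$ with
$\dim V>d-m$ contains a flat direction.
\label{lem:flat}
\end{lemma}

\begin{proof}
Let $v$ minimize $\|\phi_{vv}\|$ among the unit vectors of $V$. The
linear map $w\mapsto\phi_{vw}$ sends $V$ into the normal space, whose
dimension is smaller. So there is a unit vector $w\in V$ with
$\phi_{vw}=0$, and we choose its sign so that $v\cdot w\ge0$. By
Eq.~(\ref{eq:gauss}), $\phi_{vv}\cdot\phi_{ww}=0$.

For $t>0$ put $u=v+tw$. Then $\phi_{uu}=\phi_{vv}+t^2\phi_{ww}$ and
$\|u\|^2\ge1+t^2$. Comparing $v$ with the unit vector $u/\|u\|$ gives
$$
\|\phi_{vv}\|^2+t^4\|\phi_{ww}\|^2=\|\phi_{uu}\|^2
\ \ge\ \|u\|^4\,\|\phi_{vv}\|^2\ \ge\ (1+2t^2)\,\|\phi_{vv}\|^2 .
$$
Hence $2\|\phi_{vv}\|^2\le t^2\|\phi_{ww}\|^2$, and letting $t\to0$
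shows that $\phi_{vv}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\|\phi-c\|\le r<1$ on $\partial D^m$ for some
$c\in{\mathbb R}^d$, and set
$$
f(x)=\|\phi(x)-c\|^2-r^2\|x\|^2 .
$$
Since $f\le0$ on $\partial D^m$ and $f(0)\ge0$, the maximum of $f$ over
$D^m$ is attained at an interior point. Since $m>d-m$,
Lemma~\ref{lem:flat} with $V={\mathbb R}^m$ gives a flat direction $v$
at that point. There
$$
f_{vv}=2\|\phi_v\|^2+2(\phi-c)\cdot\phi_{vv}-2r^2=2(1-r^2)>0,
$$
which is impossible at a maximum. This proves the first assertion.

Taking $c=\phi(0)$, we obtain $y\in\partial D^m$ with
$\|\phi(y)-\phi(0)\|\ge1$, so $\rho(\phi)\ge1$. The image of the radius
from $0$ to $y$ has length $1$ and its ends are at least $1$ apart, so
it is straight.
\end{proof}

\subsection{Unbent simplices} \label{sec:simplex}

The proof in Ref.~\cite{VWKG} also yields a straight line to the
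boundary from points other than the center. Our method recovers this, in
a stronger form. For a two-sheet in three dimensions the resulting
picture of chords and inscribed triangles is familiar (see, {\em
e.g.},~\cite{eppstein}).

\begin{theorem}
If $d<2m$, every interior point $p$ of $D^m$ lies in a simplex of
dimension at least $2m-d$, with vertices on $\partial D^m$, on which
$\phi$ is affine and preserves distances.
\label{thm:simplex}
\end{theorem}

\begin{proof}
The image of a segment $[y,z]\subset D^m$ is a unit speed curve.
Therefore $\|\phi(y)-\phi(z)\|\le\|y-z\|$, and equality forces $\phi$ to
be affine on $[y,z]$. In particular
$$
g(x)=\|x-p\|^2-\|\phi(x)-\phi(p)\|^2\ \ge\ 0 .
$$
Let $Z$ be the zero set of $g$. Let $A(x)=\phi(p)+\phi_{x-p}(p)$ be the
affine approximation to $\phi$ at $p$, which preserves distances. The
case of equality, applied to $[p,x]$, shows that
$Z=\{x:\phi(x)=A(x)\}$. Applied to $[y,z]$ with $y,z\in Z$, it then
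shows that $Z$ is convex.

Let $V$ be a subspace with $\dim V>d-m$, and put
$S=\partial D^m\cap(p+V)$. We claim that $p$ lies in the convex hull of
the compact set $Z\cap S$. If not, there is an affine function $\ell$
with $\ell(p)=0$ and $\ell>0$ on $Z\cap S$. On the compact set
$S\cap\{\ell\le0\}$, $g$ is bounded below by a positive constant, so
$g+\epsilon\ell>0$ on $S$ for a small $\epsilon>0$. For a small
$\delta>0$, the function
$$
h(x)=g(x)+\epsilon\ell(x)-\delta\|x-p\|^2
$$
is still positive on $S$, while $h(p)=0$. Its minimum over
$D^m\cap(p+V)$ is therefore attained in the interior of $D^m$. In a flat
direction $v\in V$ at that point, $g_{vv}=0$ and so $h_{vv}=-2\delta<0$.
This contradiction proves the claim.

Let $K=Z\cap\partial D^m$. The claim for $V={\mathbb R}^m$ puts $p$ in
the convex hull of $K$. The affine hull of $K$ thus has the form $p+W$
for a subspace $W$. If $\dim W<2m-d$, the claim would apply to
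$V=W^\perp$. This is absurd, since $(p+W)\cap(p+W^\perp)=\{p\}$ makes
$Z\cap S$ empty. So $\dim W\ge 2m-d$.

By Carath\'eodory's theorem, a point in the convex hull of $K$ is a
convex combination of affinely independent points of $K$. Choose such
points for $p$, and enlarge them to $\dim W+1$ affinely independent
points of $K$. The simplex they span contains $p$ and lies in $Z$, where
$\phi=A$.
\end{proof}

\begin{cor}
If $d<2m$, then $\rho(\phi)\ge\sqrt{2+2/m}$.
\label{cor:span}
\end{cor}

\begin{proof}
We use the computation behind Jung's inequality~\cite{jung}. Take $p=0$
in Theorem~\ref{thm:simplex}, and write $0=\sum t_iy_i$ as a convex
combination of the vertices, of which there are at most $m+1$. Since
$\|y_i\|=1$ and $\|y_i-y_j\|=\|\phi(y_i)-\phi(y_j)\|$,
$$
2=\sum_{i\ne j}t_it_j\|y_i-y_j\|^2
\le\rho(\phi)^2\Big(1-\sum_i t_i^2\Big)
\le\frac{m}{m+1}\,\rho(\phi)^2 . \qedhere
$$
\end{proof}

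\section{Discussion} \label{sec:conclusions}

The radius $1$ in Theorem~\ref{thm:main} is optimal, since the unbent
disk fits in a unit ball. The condition $d<2m$ is also optimal. As noted
by Kramer and Witten~\cite{KW}, in ${\mathbb R}^{2m}$ each co-ordinate
can be wound on its own circle,
$x_i\mapsto\epsilon\,(\cos(x_i/\epsilon),\sin(x_i/\epsilon))$. This
immerses the disk isometrically in a sphere of radius $\epsilon\sqrt m$.

For a two-sheet in three dimensions, the bound $\sqrt3$ of
Corollary~\ref{cor:span} cannot be improved. Draw an equilateral
triangle concentric with the disk and slightly larger than an inscribed
one, so that its sides cut off three disjoint caps. Keep the middle
flat, and roll up each cap parallel to its chord, along a smooth profile
curve that starts out straight and has diameter less than $\epsilon$.
The image then lies within $\epsilon$ of the triangle, whose side can be
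as close to $\sqrt3$ as we wish. We do not claim that the corollary is
optimal for $m>2$.

All our results hold if $\phi$ is merely continuous on $D^m$, and is
$C^2$ and isometric in the interior. Third derivatives occur only in the
first equality of Eq.~(\ref{eq:gauss}), which is an identity for
arbitrary smooth maps. As in Ref.~\cite{JP}, apply it to mollifications
of $\phi$ and pass to the limit in the sense of distributions. The
middle expression vanishes by Eq.~(\ref{eq:normal}), so the continuous
function on the left vanishes too. For $C^1$ maps and $d>m$ there is no
obstruction to confinement, by the theorem of Nash and
Kuiper~\cite{nash,kuiper}. We have not treated the Sobolev immersions of
Ref.~\cite{JP}, which lie between these two classes.

Finally, the authors of Ref.~\cite{VWKG} conjectured that a point lies,
with few exceptions, in an unbent $k$-simplex with vertices on the
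boundary. Here $k$ is the index of relative nullity at the point, that
is, the dimension of $\{v:\phi_{vw}=0 \mbox{ for all } w\}$.
Theorem~\ref{thm:simplex} proves this at every interior point with $k$
replaced by its general lower bound $2m-d$. Some such change is needed,
as a smooth version of Example~3 of Ref.~\cite{JP} shows. Let
$\phi(x_1,x_2)=(\gamma(x_1),x_2)$, where $\gamma$ is a smooth unit speed
plane curve whose curvature vanishes exactly on a Cantor set of positive
length in $[-1,1]$. Then $k=2$ on a set of positive area, but $\phi$ is
affine on no triangle.

\end{document}
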